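\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Compactness of Fano manifolds]{A short proof of the Tian--Zhang compactness theorem for Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian and Q.~S. Zhang proved $C^{1,\alpha}$ compactness for Fano manifolds with bounded Ricci potential and scalar curvature, given either an injectivity radius bound or almost Euclidean entropy. We give a short proof, in which two applications of the interior $L^p$ estimate replace their Green's function and De Giorgi theory. The proof gives every exponent $\alpha<1$ and needs no Sobolev or volume hypothesis. It also yields their local regularity criteria for the K\"ahler Ricci flow.
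\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Cheeger and Gromov turns bounds on curvature, volume and diameter into $C^{1,\alpha}$ compactness. Anderson \cite{An} showed that a bound on the Ricci tensor is enough when the injectivity radius is bounded below. Along the K\"ahler Ricci flow on a Fano manifold, Perelman's estimates (see \cite{ST}) give less than this: they control the diameter, the scalar curvature and the gradient of the Ricci potential. Tian and Zhang \cite{TZ} discovered that these bounds can take the place of the Ricci bound in Anderson's theorem. The purpose of this note is to give a simpler proof of their result.

We first fix notation. All manifolds are connected and of real dimension $n$. We write $R$ for the scalar curvature, $B(x,r)$ for a geodesic ball and $|B(x,r)|$ for its volume. The ball of radius $s$ about $0$ in $\R^n$ is $\B_s$, and $\omega_n=|\B_1|$. A Fano manifold $(M,g,J)$ always carries a K\"ahler metric in the class $2\pi c_1(M)$. Its Ricci potential $u$ is defined by $R_{j\bar k}=g_{j\bar k}-u_{j\bar k}$, that is,
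\begin{equation}\label{pot}
\Ric(X,Y)=g(X,Y)-\tfrac12\big(\nabla^2u(X,Y)+\nabla^2u(JX,JY)\big).
\end{equation}

\medskip\noindent{\bf Basic assumption.} {\it There is a constant $E$ such that $|\nabla u|\le E$ and $|R|\le E$ on $M$.}
\medskip

This is contained in Assumption 3 of \cite{TZ}. Assumptions 1 and 2 there are a Sobolev inequality, two-sided volume bounds for balls and a diameter bound. Of these we keep only the last.

\begin{definition}
For an open set $\Omega\subset M$ and $\tau>0$, Perelman's entropy is
\[
\mu(g,\tau,\Omega)=\inf_w\int_\Omega\big(4\tau|\nabla w|^2+\tau Rw^2-w^2\log w^2\big)\,dg-\frac n2\log(4\pi\tau)-n,
\]
where $w$ runs over Lipschitz functions with compact support in $\Omega$ and $\int w^2dg=1$.
\end{definition}

This is the usual $W$ functional, written in terms of $w^2=(4\pi\tau)^{-n/2}e^{-f}$. Shrinking $\Omega$ can only increase $\mu$, and $\mu(\lambda^{-2}g,\tau,\Omega)=\mu(g,\lambda^2\tau,\Omega)$.

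The main result is the following form of \cite[Theorem 1.2]{TZ}.

\begin{theorem}[compactness of Fano manifolds]\label{main}
There is $\eta=\eta(n)>0$ with the following property. Fix positive numbers $E,D,i_0,r_0,\tau_0$. Consider the Fano manifolds which satisfy the basic assumption, have diameter at most $D$, and satisfy one of the conditions
\begin{enumerate}
\item[(a)] the injectivity radius is at least $i_0$;
\item[(b)] $\mu(g,\tau,B(x,r_0))\ge-\eta$ for all $x\in M$ and all $\tau\in(0,\tau_0]$.
\end{enumerate}
For every $\alpha\in(0,1)$ this class is compact in the $C^{1,\alpha}$ topology. That is, every sequence $(M_i,g_i)$ in it has a subsequence for which there are a closed manifold $N$, a $C^{1,\alpha}$ metric $h$ and diffeomorphisms $F_i:N\to M_i$ with $F_i^*g_i\to h$ in $C^{1,\alpha}$.
\end{theorem}

The argument is local, so it also gives \cite[Theorem 1.3]{TZ}. This concerns the normalized K\"ahler Ricci flow $\partial_tg=-\Ric+g$, which exists for all time by \cite{Ca}.

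\begin{theorem}[local regularity criteria]\label{flow}
Let $g(t)$ be a normalized K\"ahler Ricci flow on a Fano manifold, with $g(0)$ satisfying the basic assumption. Let $\eta$ be as above and $0<r\le1$. Suppose that $g(0)$ satisfies one of the conditions
\begin{enumerate}
\item[(i)] the injectivity radius is at least $i_0$ at every point of $B(x,r)$;
\item[(ii)] $|B(y,s)|\ge(1-\eta)\omega_ns^n$ whenever $d(x,y)+s\le r$;
\item[(iii)] $\mu(g(0),\tau,B(x,r))\ge-\eta$ for all $\tau\in(0,\tau_0]$.
\end{enumerate}
Then there is $\e>0$, depending only on $n$, $E$ and, where they occur, $i_0$ or $\tau_0$, such that
\[
|\Rm|(y,t)\le t^{-1}+(\e r)^{-2}\quad\text{if }\ 0<t\le(\e r)^2\ \text{ and }\ d_{g(t)}(x,y)\le\e r.
\]
\end{theorem}

\begin{remark}
In \cite{TZ} the entropy conditions are printed with a supremum over $\tau$ and $x$. The proof there (Lemma 4.2, Case 3) uses the bound for all small $\tau$ and for each ball, and we have stated the conditions accordingly. This reading is forced. On every closed manifold $\mu(g,\tau,B)\ge\mu(g,\tau,M)\to0$ as $\tau\to0$ \cite[\S3.1]{P}, so a literal supremum imposes no condition. With no condition the theorem is false, since K\"ahler--Einstein quartic del Pezzo surfaces satisfy Assumptions 1--3 of \cite{TZ} uniformly and can degenerate to singular orbifolds \cite{OSS}.
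\end{remark}

Let us compare the two proofs. Both follow Anderson's blow-up argument, which requires a gain of regularity for the metric inside a harmonic chart. Tian and Zhang obtain this gain intrinsically. Starting from heat kernel and Green's function bounds, they prove a Kato norm estimate for $|\nabla^2u|^2$, an embedding inequality, and a De Giorgi theorem based on a self-improved Poincar\'e inequality. These lead to H\"older estimates for $\nabla u$ and for derivatives of the Green's function, and then to singular integral estimates for the metric. The outcome is some small exponent $\alpha$.

All of this can be avoided, because the gain is only needed in a chart where the metric is already Lipschitz. There the trace of \eqref{pot} is a scalar equation with bounded right side, and the Calder\'on--Zygmund estimate bounds the \emph{whole} Hessian of $u$ in every $L^p$. By \eqref{pot} the Ricci tensor is then bounded in $L^p$, and it is small after a blow-up. This is all that Anderson's argument needs.

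The blow-up scheme and the construction of large harmonic charts below are due to Anderson \cite{An}. The scheme was adapted to the K\"ahler Ricci flow under an integral curvature bound by Fang and Y.~Zhang \cite{FZ}, and to bounded Bakry--\'Emery curvature by Q.~S. Zhang and Zhu \cite{ZZ}. Applying $L^p$ theory to a traced curvature equation is also a known device. Klemmensen \cite{Kl} uses it for K\"ahler metrics uniformly equivalent to a flat one. Hsiao \cite{Hs} uses it for soliton potentials, assuming a lower bound on the harmonic radius. Our contribution is the observation that this device, used inside the blow-up, produces the harmonic radius bound of \cite{TZ}. The passage from that bound to Theorem \ref{flow} by pseudolocality is as in \cite{TZ}.

Section 2 contains the $L^p$ estimate, Section 3 the lower bound of the harmonic radius, and Section 4 the proofs of the theorems. No result of \cite{TZ} is used.

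\section{An integral estimate on the Hessian of the Ricci potential}

The complex structure enters only through the following condition on a Riemannian metric $g$ and a smooth function $u$:
\begin{equation}\tag{$P_\e$}
|\nabla u|\le\e,\qquad |\Delta u|+|R|\le\e^2,\qquad |\Ric|\le\e^2+|\nabla^2u|.
\end{equation}
By \eqref{pot} we have $\Delta u=n-R$ and $|\Ric|\le\sqrt n+|\nabla^2u|$. So the basic assumption implies $(P_K)$ with $K=n+2E$. If $(g,u)$ satisfies $(P_\e)$, then $(\lambda^{-2}g,u)$ satisfies $(P_{\lambda\e})$.

\begin{definition}
An \emph{admissible chart of radius $s$ at $x$} is a diffeomorphism $\phi$ of $\B_s$ onto an open subset of $M$, with $\phi(0)=x$, whose coordinate functions are harmonic and in which
\[
g_{jk}(0)=\delta_{jk},\qquad \Big(\sum_{j,k,l}(\partial_lg_{jk})^2\Big)^{1/2}\le\frac1{2s}\quad\text{on }\B_s.
\]
The \emph{harmonic radius} $\rho_g(x)$ is the supremum of such $s$, or $0$ if there is none.
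\end{definition}

An admissible chart restricts to one of any smaller radius, and $\rho_{\lambda^{-2}g}=\lambda^{-1}\rho_g$. Integrating along rays shows that, for $0<\theta\le1$,
\begin{equation}\label{close}
(1-\tfrac\theta2)I\le(g_{jk})\le(1+\tfrac\theta2)I\ \text{ on }\B_{\theta s},
\qquad B(x,\tfrac{\theta s}2)\subset\phi(\B_{\theta s})\subset B(x,2\theta s).
\end{equation}
In harmonic coordinates one has the standard identities \cite[Chapter 11]{Pe}
\begin{equation}\label{harm}
\Delta v=g^{ab}\partial_a\partial_bv,\qquad
g^{ab}\partial_a\partial_bg_{jk}=-2\Ric_{jk}+Q_{jk}(g,\partial g),
\end{equation}
where $Q$ is a universal polynomial in $g$, $g^{-1}$ and $\partial g$.

\begin{lemma}\label{key}
Suppose that $(P_\e)$ holds, with $\e\le1$, on the image of an admissible chart of radius $1$. Then in this chart, for every $p\in(1,\infty)$,
\[
\|\Ric_{jk}\|_{L^p(\B_{3/4})}\le C(n,p)\,\e,\qquad \|g_{jk}\|_{W^{2,p}(\B_{1/2})}\le C(n,p).
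\]
In particular $\|g_{jk}\|_{C^{1,\beta}(\B_{1/2})}\le C(n,\beta)$ for every $\beta\in(0,1)$.
\end{lemma}

\begin{proof}
The coefficients $g^{ab}$ are uniformly elliptic and Lipschitz, with bounds depending only on $n$. So the interior $L^p$ estimate \cite[Theorem 9.11]{GT} gives, for $0<s<t\le1$ and smooth $v$,
\begin{equation}\label{CZ}
\|v\|_{W^{2,p}(\B_s)}\le C(n,p,s,t)\big(\|g^{ab}\partial_a\partial_bv\|_{L^p(\B_t)}+\|v\|_{L^p(\B_t)}\big).
\end{equation}
First take $v=u-u(0)$. On $\B_1$ we have $|v|\le2\e$ and $|g^{ab}\partial_a\partial_bv|=|\Delta u|\le\e$. Hence $\|v\|_{W^{2,p}(\B_{3/4})}\le C\e$. The Christoffel symbols are bounded, so $\|\nabla^2u\|_{L^p(\B_{3/4})}\le C\e$. The Ricci estimate now follows from $(P_\e)$.

Next take $v=g_{jk}$. Since $Q(g,\partial g)$ is bounded, \eqref{harm} and the Ricci estimate bound $g^{ab}\partial_a\partial_bv$ in $L^p(\B_{3/4})$. So \eqref{CZ} bounds $v$ in $W^{2,p}(\B_{1/2})$. The last assertion is the Sobolev embedding with $p=n/(1-\beta)$.
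\end{proof}

\section{Lower bound of the harmonic radius}

We use the Arzel\`a--Ascoli theorem for manifolds in the following standard form; see \cite[Lemma 2.1]{An} and \cite[\S11.3]{Pe}. It involves no curvature.

\medskip\noindent{\bf Convergence theorem.} {\it Let $0<\alpha<\beta<1$ and $L_i\to\infty$, and let $(M_i,h_i,y_i)$ be closed pointed manifolds. Suppose that each point of $B(y_i,L_i)$ is the center of a harmonic chart, defined on $\B_{1/2}$, in which the matrix of $h_i$ lies between $\frac12I$ and $2I$ and is bounded in $C^{1,\beta}$ by a fixed constant.

Then a subsequence converges in the pointed $C^{1,\alpha}$ topology to a complete manifold $(N,h,z)$. That is, there are $C^{2,\alpha}$ embeddings $F_i$ of an exhausting sequence of open subsets of $N$ into $M_i$, with $F_i(z)=y_i$ and $F_i^*h_i\to h$ in $C^{1,\alpha}_{loc}$. Moreover, $N$ is covered by charts in which the coefficients of $h$ are $C^{1,\alpha}$ limits of the coefficients of $h_i$ in some of the given charts. If the diameters are bounded, then $N$ is closed and $F_i$ is a diffeomorphism for large $i$.}
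\medskip

The next two lemmas are classical. We include the short proofs.

\begin{lemma}\label{large}
If $(M_i,h_i,y_i)$ converges to the Euclidean space $(\R^n,0)$ in the pointed $C^{1,\alpha}$ topology, then $\rho_{h_i}(y_i)\to\infty$. Consequently $\inf_M\rho_g>0$ for each closed manifold $(M,g)$.
\end{lemma}

\begin{proof}
Fix $s>0$ and regard $h_i$ as a metric on $\overline\B_{2s}$ by means of $F_i$. Solve $\Delta_{h_i}\xi_i^k=0$ in $\B_{2s}$ with boundary values $x^k$. The maximum principle and the Schauder estimate \cite[Theorems 3.7, 6.6, 6.14]{GT} give
\[
\|\xi_i^k-x^k\|_{C^{2,\alpha}(\overline\B_{2s})}\le C\|\Delta_{h_i}x^k\|_{C^\alpha(\overline\B_{2s})}\to0.
\]
So for large $i$ the map $\xi_i$ is a harmonic coordinate system, and it is smooth on $M_i$ by elliptic regularity. After composing with affine maps that tend to the identity, we may assume that $\xi_i(y_i)=0$ and that the metric at $y_i$ is $\delta_{jk}$ in these coordinates. The image of $\xi_i$ contains $\B_s$, and the coefficients of $h_i$ in these coordinates tend to $\delta_{jk}$ in $C^1(\B_s)$. Hence $\rho_{h_i}(y_i)\ge s$ for large $i$.

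If $\inf_M\rho_g=0$, choose $y_i\in M$ and $\lambda_i\to0$ with $\rho_g(y_i)<\lambda_i$. Normal coordinates show that $(M,\lambda_i^{-2}g,y_i)$ converges to $\R^n$. But its harmonic radius at $y_i$ is less than $1$, which contradicts the first part.
\end{proof}

Part (iii) of the next lemma is due to Bakry, Concordet and Ledoux \cite{BCL}; see also \cite{Ni}.

\begin{lemma}\label{rigid}
A complete Ricci flat manifold $(N,h,z)$ is isometric to $\R^n$ if one of the following holds:
\begin{enumerate}
\item[(i)] every geodesic segment is minimizing;
\item[(ii)] $|B(z,s)|\ge\omega_ns^n$ for all $s>0$;
\item[(iii)] $\mu(h,\frac14,N)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the splitting theorem \cite{CG}, $N=\R^k\times N'$, where $N'$ contains no line. Every complete geodesic of $N'$ is a line by hypothesis, so $N'$ is a point.

(ii) Put $V(s)=|B(z,s)|$. By the Bishop--Gromov theorem, $V(s)/s^n$ is nonincreasing and at most $\omega_n$, and it equals $\omega_n$ for all $s$ only on $\R^n$.

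(iii) Let $d=d(z,\cdot)$ and
\[
Z=\int_Ne^{-d^2}dh=2\int_0^\infty se^{-s^2}V(s)\,ds.
\]
Since $sV'\le nV$ almost everywhere,
\[
\int_Nd^2e^{-d^2}dh=\int_0^\infty s^2e^{-s^2}V'(s)\,ds\le\frac n2Z.
\]
The volume growth is polynomial, so by cutting off we may use $w=Z^{-1/2}e^{-d^2/2}$ as a test function. This gives
\[
n+\frac n2\log\pi\le\int_N\big(|\nabla w|^2-w^2\log w^2\big)dh=2\int_Nd^2w^2dh+\log Z\le n+\log Z.
\]
Thus $Z\ge\pi^{n/2}$, which is the value of $Z$ when $V(s)=\omega_ns^n$. Since $V$ is continuous and $V(s)\le\omega_ns^n$, equality holds for all $s$, and (ii) applies.
\end{proof}

\begin{proposition}\label{radius}
There is $\eta=\eta(n)\in(0,1)$ with the following property. Let $(M,g)$ be a closed Riemannian manifold, and suppose that $(g,u)$ satisfies $(P_{1/r})$ on $B=B(x,r)$. Assume one of the conditions
\begin{enumerate}
\item[(i)] the injectivity radius is at least $r$ at every point of $B$;
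\item[(ii)] $|B(y,s)|\ge(1-\eta)\omega_ns^n$ whenever $d(x,y)+s\le r$;
\item[(iii)] $\mu(g,\tau,B)\ge-\eta$ for all $\tau\in(0,r^2]$.
\end{enumerate}
Then $\rho_g(x)>\eta r$.
\end{proposition}

\begin{proof}
By scaling we take $r=1$. If the statement is false, there are counterexamples $(M_i,g_i,u_i,x_i)$ with $\eta=1/i$, so that $\rho_{g_i}(x_i)\le1/i$. After passing to a subsequence, they all satisfy the same one of (i), (ii), (iii). Write $B_i=B(x_i,1)$.

\medskip
{\it Step 1. Blow-up.} Put $\ell_i=1-d(x_i,\cdot)$ and $m_i=\inf_{B_i}\rho_{g_i}/\ell_i$. Then $m_i\le1/i$, and $m_i>0$ by Lemma \ref{large}. Choose $y_i\in B_i$ with $\rho_{g_i}(y_i)<2m_i\ell_i(y_i)$, and set
\[
\lambda_i=\tfrac14m_i\ell_i(y_i)\to0,\qquad h_i=\lambda_i^{-2}g_i.
\]
The ball $B_{h_i}(y_i,4/m_i)$ lies in $B_i$, and $(h_i,u_i)$ satisfies $(P_{\lambda_i})$ on it. On the ball of half this radius we have $\ell_i\ge\ell_i(y_i)/2$. Therefore
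\begin{equation}\label{pick}
\rho_{h_i}(y_i)<8,\qquad \rho_{h_i}\ge2\quad\text{on }B_{h_i}(y_i,2/m_i).
\end{equation}
So each point of $B_{h_i}(y_i,2/m_i)$ is the center of an admissible chart of radius $1$. By \eqref{close}, its image lies in $B_{h_i}(y_i,4/m_i)$, so Lemma \ref{key} applies with $\e=\lambda_i$. By the convergence theorem, a subsequence of $(M_i,h_i,y_i)$ converges in the pointed $C^{1,1/2}$ topology to a complete manifold $(N,h,z)$.

\medskip
{\it Step 2. The limit is smooth and Ricci flat.} Fix $p>n$ and one of the limit charts. The coefficients of $h_i$ converge in $C^1$. By Lemma \ref{key} they also converge weakly in $W^{2,p}$, and the Ricci tensors tend to $0$ in $L^p$. The condition $h_i^{ab}\Gamma_{ab}^c(h_i)=0$ passes to the limit, so the chart is harmonic for $h$. Passing to the limit in \eqref{harm} gives
\[
h^{ab}\partial_a\partial_bh_{jk}=Q_{jk}(h,\partial h)\quad\text{almost everywhere.}
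\]
The coefficients and the right side are H\"older continuous. Repeated use of Schauder regularity \cite[Theorem 9.19]{GT} shows that $h_{jk}$ is smooth, and then \eqref{harm} says that $\Ric_h=0$. The transition maps are harmonic, hence smooth.

\medskip
{\it Step 3. The limit is Euclidean.} We check the corresponding condition of Lemma \ref{rigid}.

In case (i), let $\gamma:[0,L]\to N$ be a geodesic, and let $\gamma_i$ be the geodesic of $F_i^*h_i$ with the same initial velocity. The Christoffel symbols converge locally uniformly, and those of $h$ are smooth. So, by Gronwall's inequality, $\gamma_i$ is defined on $[0,L]$ for large $i$ and converges to $\gamma$ in $C^1$. The injectivity radius of $h_i$ on $B_i$ is at least $1/\lambda_i\to\infty$, so $F_i\circ\gamma_i$ is minimizing for large $i$. Since lengths converge, $\gamma$ is minimizing.

In case (ii), we have $|B_{h_i}(y_i,s)|\ge(1-1/i)\omega_ns^n$ for $s\le4/m_i$. Letting $i\to\infty$ gives $|B_h(z,s)|\ge\omega_ns^n$ for all $s$.

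In case (iii), we have $\mu(h_i,\frac14,B_i)=\mu(g_i,\frac14\lambda_i^2,B_i)\ge-1/i$. Let $w$ be a compactly supported Lipschitz function on $N$ with $\int w^2dh=1$. For large $i$ the function $w\circ F_i^{-1}$ is supported in $B_i$. Normalize it in $L^2$ and use it as a test function. Since $F_i^*h_i\to h$ uniformly on the support of $w$, and $|R_{h_i}|\le\lambda_i^2$ on $B_i$, we obtain $\mu(h,\frac14,N)\ge0$ in the limit.

Thus $(N,h)$ is isometric to $\R^n$ in every case. Lemma \ref{large} gives $\rho_{h_i}(y_i)\to\infty$, which contradicts \eqref{pick}.
\end{proof}

\section{Proof of the theorems}

Let $\eta$ be the constant of Proposition \ref{radius}. Recall that the basic assumption implies $(P_K)$ with $K=n+2E$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=\min\{1/K,i_0\}$ in case (a), and $r=\min\{1/K,r_0,\sqrt{\tau_0}\}$ in case (b). Proposition \ref{radius} applies to every ball $B(x,r)$ and gives $\rho_g>\eta r$ on $M$. The metric $(\eta r)^{-2}g$ therefore has an admissible chart of radius $1$ at every point. It satisfies $(P_1)$ and has diameter at most $D/(\eta r)$. Given $\alpha<1$, choose $\beta\in(\alpha,1)$. Lemma \ref{key} gives a uniform $C^{1,\beta}$ bound in these charts, and the convergence theorem finishes the proof.
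\end{proof}

\begin{remark}
The complex structures converge as well. Apply the theorem with an exponent $\beta>\alpha$. The tensors $J_i$, pulled back to $N$, are orthogonal and parallel, so in coordinates $\partial J_i=\Gamma_i*J_i$. Hence they are bounded in $C^{1,\beta}$. A subsequence converges in $C^{1,\alpha}$ to a complex structure that is orthogonal and parallel for $h$.
\end{remark}

For Theorem \ref{flow} we use Perelman's pseudolocality theorem \cite[Theorem 10.1]{P} (see \cite{KL} for details), in the following form. There are $\delta_0,\e_0\in(0,1)$, depending only on $n$, with this property. Let $\tilde g(\sigma)$, $0\le\sigma\le(\e_0r_1)^2$, solve $\partial_\sigma\tilde g=-2\Ric$ on a closed manifold. Suppose that at time $0$ we have $R\ge-r_1^{-2}$ on $B(x,r_1)$, and $|\partial\Omega|^n\ge(1-\delta_0)n^n\omega_n|\Omega|^{n-1}$ for all domains $\Omega\subset B(x,r_1)$. Then
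\[
|\Rm|(y,\sigma)\le\frac1{2\sigma}+(\e_0r_1)^{-2}\quad\text{if }\ 0<\sigma\le(\e_0r_1)^2\ \text{ and }\ d_{\tilde g(\sigma)}(x,y)<\e_0r_1.
\]

\begin{proof}[Proof of Theorem \ref{flow}]
Let $c=\min\{1/K,i_0,\sqrt{\tau_0}\}$, omitting any parameter that does not occur in the hypothesis. Proposition \ref{radius}, applied to $B(x,cr)$, gives an admissible chart for $g(0)$ of radius $\eta cr$ at $x$. By \eqref{close} and the Euclidean isoperimetric inequality, there is $\theta=\theta(n)\in(0,1)$ such that the isoperimetric hypothesis above holds with $r_1=\theta\eta cr/2$. Also $R\ge-K^2\ge-r_1^{-2}$.

Set $\sigma=(1-e^{-t})/2$ and $\tilde g(\sigma)=e^{-t}g(t)$. This solves $\partial_\sigma\tilde g=-2\Ric$ for $0\le\sigma<1/2$, and $(\e_0r_1)^2<1/2$. Moreover $\sigma\le t$ and $d_{\tilde g(\sigma)}\le d_{g(t)}$. Define $\e$ by $\e r=\e_0r_1/2$. For $0<t\le(\e r)^2$ and $d_{g(t)}(x,y)\le\e r$, pseudolocality gives
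\[
|\Rm|_{g(t)}(y)=e^{-t}|\Rm|_{\tilde g(\sigma)}(y)\le\frac1{e^t-1}+(\e_0r_1)^{-2}\le\frac1t+(\e r)^{-2}.\qedhere
\]
\end{proof}

\end{document}
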